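\documentclass[12pt, oneside, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,tikz,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bw}{{\textstyle\bigwedge}}
\DeclareMathOperator{\HDet}{HDet}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The hyperdeterminant on fermionic Fock space for every $N$]{Factoring the projections of the hyperdeterminant on fermionic Fock space for every $N$}
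\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holweck and Oeding computed the hyperdeterminant of the fermionic Fock space with $N=8$ modes on a Cartan subspace, and factored its projection to four fermions. We extend this factorization to every $N\ge 6$ and to all states. For any convex weight on the particle number, we find every irreducible factor of the leading term of the hyperdeterminant, with its exponent. The discriminant of a Grassmannian occurs only at half filling, and it leads in turn to the $n$-qubit hyperdeterminant, each time with exponent one. We also determine the degree of the hyperdeterminant asymptotically.
\end{abstract}

\maketitle

\section{Introduction}

Cayley \cite{Cayley} attached to a $2\times2\times2$ tensor a quartic polynomial that vanishes when the associated trilinear form is singular. This hyperdeterminant is now a standard tool in the classification of entanglement \cite{Miyake}, and it appears in entropy formulas for black holes \cite{Duff}. Its generalizations come from projective duality \cite{GKZ}. The dual $Z^\vee$ of an irreducible projective variety $Z$ is the closure of the set of hyperplanes tangent to $Z$ at a smooth point. We write $\Delta_Z$ for its irreducible equation if it is a hypersurface, and set $\Delta_Z=1$ otherwise. Identities between such polynomials are understood up to a nonzero constant.

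For fermions with $N$ modes and no fixed particle number, the states of given parity form a half-spin representation $\cF^\pm$ of $\Spin(2N,\CC)$. The separable states form the spinor variety $X$ \cite{SarosiLevay}, and the hyperdeterminant is $\HDet_N=\Delta_X$. Holweck and Oeding \cite{HO}, using their earlier work \cite{HOE8}, wrote $\HDet_8$ on a Cartan subspace as the product of the $240$ roots of $E_8$. This polynomial vanishes on the four-particle sector. They showed that its leading coefficient there is
\begin{equation}\label{eq:HO}
\Delta_{\Gr(4,8)}\,T^4,
\end{equation}
where $T$ is an invariant of degree $28$, and they descended further to four qubits. Benedetti and Manivel \cite{BM} studied such discriminants for general graded Lie algebras. Benedetti, Faenzi and Marchesi \cite{BFM} recently wrote $\HDet_8$ as a $128\times128$ determinant. All these descriptions of $\HDet_8$ use the grading $\mathfrak e_8=\mathfrak{so}(16)\oplus\cF^+$, which has no counterpart for $N\geq 9$.

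In this paper we prove a factorization that holds for every $N\ge6$. Multiply the $k$-particle component $\psi_k$ of a state by $t^{w_k}$, where $w$ is convex. Let $\init_w\HDet_N$ be the coefficient of the lowest power of $t$ in the hyperdeterminant. Call \emph{cells} the maximal intervals on which $w$ is affine, and \emph{breaks} the points where two cells meet. Then
\begin{equation}\label{eq:main}
\init_w\HDet_N=\Delta_{\Gr(N/2,N)}^{\,\varepsilon}\ \prod_{k\text{ break}}T_k^{\,2}\ \prod_{I\text{ cell}}\Delta_I .
\end{equation}
Here $\varepsilon=1$ if $N/2$ is a break, and $\varepsilon=0$ otherwise. The factor $\Delta_I$ is the discriminant of the projection of $X$ to the particle numbers in $I$, and $T_k$ is that of its projection to $k$ particles. Formula \eqref{eq:HO} is the case $N=8$, $w_k=|k-4|$, specialized to $\psi_2=\psi_6=0$.

The model for \eqref{eq:main} is the factorization of extreme terms of toric discriminants \cite[Chs.~10--12]{GKZ}. The exponent $2$ is familiar from reduced degenerations of Hurwitz forms \cite{Sturmfels}. For a general Gr\"obner degeneration, Borovik and Briand \cite{BB} describe the limit of a dual variety in terms of Whitney stratifications and Sabbah's formula. Here we determine the components and multiplicities for all spinor varieties by a direct count. The delicate point is the contribution of the Grassmannians, along which the projections of $X$ are in general singular.

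Section~\ref{sec:fock} describes the projections of separable states, and Section~\ref{sec:main} proves \eqref{eq:main}. In Section~\ref{sec:factors} we decide which factors are nonconstant and write some of them as determinants. Section~\ref{sec:qubits} continues the descent to $k$ fermions, $n$ qubits and $n$ bosonic qubits, and Section~\ref{sec:conclusion} concludes. The Appendix shows that $\deg\HDet_N\sim\binom N2e^{-2N}\deg X$.

\section{Separable states in fermionic Fock space}\label{sec:fock}

Let $\cH=\CC^N$ with $N\ge6$, and put $d=\binom N2$. We identify $\cF=\bw\cH$ with its dual by the bilinear form for which the standard basis is orthonormal. Fix a parity. Let $\cP$ be the set of integers of that parity in $[0,N]$, so that $\cF^\pm=\bigoplus_{k\in\cP}\bw^k\cH$. Intervals are taken in $\cP$. An element of $\cP$ other than $\min\cP$ and $\max\cP$ is \emph{interior}.

The spinor variety $X\subset\PP(\cF^\pm)$ is smooth of dimension $d$. Its dual is a hypersurface, as is that of $\Gr(n,2n)$ for $n\ge2$ \cite{KM}. We use two standard facts \cite[Ch.~1]{GKZ}.
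\begin{itemize}
\item \emph{Biduality.} One has $Z^{\vee\vee}=Z$. If $Z^\vee$ is a hypersurface, a smooth point $\psi$ of it can be tangent to $Z$ only at $[d\Delta_Z(\psi)]$. For general $\psi$ this is a general point of $Z$.
\item \emph{Hessian criterion.} $Z^\vee$ is a hypersurface if and only if some (equivalently, a general) tangent hyperplane has nondegenerate Hessian at its point of contact.
\end{itemize}

Every pure spinor has the normal form \cite{Chevalley}
\begin{equation}\label{eq:normal}
x=\exp(B)\wedge e_S,\qquad \cH=S\oplus R\oplus Q,
\end{equation}
where $e_S$ spans $\bw^mS$, $m=\dim S$, and $B\in\bw^2R$ has rank $\dim R=2r$. The particle numbers present in $x$ therefore form an \emph{interval}, $\supp x=[m,m+2r]$, and the two extreme components of $x$ are decomposable. The points with support $\cP$ form an open $\GL(\cH)$-orbit $X^\circ$.

Let $W=S^*\oplus R\oplus Q$ act on $\cF$, with $S^*$ acting by annihilation and $R\oplus Q$ by creation. These operators anticommute. The map $C\mapsto\exp(C)x$, for $C\in\bw^2W$, is a chart of $X$, and
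\begin{equation}\label{eq:tangent}
\widehat T_xX=\exp(B)\,(\CC\oplus\bw^2W)\,e_S .
\end{equation}

Two symmetries will be useful. The operator $\tau_\lambda$, which multiplies $\bw^k\cH$ by $\lambda^{\lfloor k/2\rfloor}$, preserves $X$. The particle--hole operator $\kappa=\prod_i(p_i+n_i)$, built from the creation and annihilation operators, preserves pure spinors and exchanges $\bw^k\cH$ with $\bw^{N-k}\cH$.

Throughout, $I=[k,l]$ is an interval with $k<l$, or with $k=l$ interior. Let $\pi_I\colon\psi\mapsto\psi_I$ be the projection to the particle numbers in $I$. Let $X_I$ be the closure of $\pi_I(X)$, and set
\[
\Delta_I=\Delta_{X_I},\qquad X_k=X_{[k,k]},\qquad T_k=\Delta_{X_k}.
\]
The polynomial $\Delta_I$ depends only on $\psi_I$. For even $k$, the variety $X_k$ is the closure of the set of powers $B^{k/2}$, known in physics as antisymmetrized geminal powers.

Let $U_I\subset X$ be the open set defined by
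\[
(\max\supp x>k\ \text{ or }\ k=\min\cP)\quad\text{and}\quad(\min\supp x<l\ \text{ or }\ l=\max\cP).
\]
If $x\notin U_I$ and $x_I\ne0$, then $x_I$ is decomposable, and its particle number is an endpoint of $I$ that is interior to $\cP$.

\begin{lemma}\label{lem:proj}
\begin{enumerate}
\item On $U_I$ the map $\pi_I$ is an immersion if $k<l$. If $k=l$, the kernel of its differential is the tangent line to the $\tau$-orbit.
\item The preimage in $U_I$ of a general point of $X_I$ lies in $X^\circ$. It is one point if $k<l$, and one $\tau$-orbit if $k=l$.
\item If $\psi_I$ is tangent to $X$ at a point of $U_I$, then $\psi\in X_I^\vee$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Decompose \eqref{eq:tangent} by the degrees $(\alpha,\beta)$ in $S^*$ and $Q$. Both $\exp(B)$ and $\pi_I$ respect these degrees, so we treat the summands separately. Recall that multiplication by $B^h$ is injective on $\bw^\gamma R$ for $0\le h\le r-\gamma$.

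Let $(\alpha,\beta)\neq(0,0)$, so that $\gamma=2-\alpha-\beta\le1$. The summand, if nonzero, projects injectively to each particle number in the nonempty interval
\[
[\,m+2-2\alpha,\ m+2r-2+2\beta\,].
\]
This interval meets $I$ because $x\in U_I$. The same argument applies to the primitive part of $\bw^2R$, which is nonzero only for $r\ge2$. Its image is independent of the powers of $B$, by the Lefschetz decomposition.

There remain the vectors
\[
\exp(B)(c+c'B)e_S=\sum_h(c+c'h)\frac{B^h}{h!}e_S .
\]
If $r=0$, then $m\in I$ and $\pi_I$ is injective on them. If $r\geq1$ and $k<l$, then $I\cap\supp x$ has at least two elements, and $\pi_I$ is again injective. If $k=l$, the kernel is a line, and modulo $x$ it is the direction of the $\tau$-orbit.

(2) By (1), $X_I$ has dimension $d$ if $k<l$, and $d-1$ if $k=l$. The set $U_I\setminus X^\circ$ is $\tau$-stable of dimension less than $d$, so its image is not dense.

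Let $x\in X^\circ$ and choose an interior $j\in I$. Then $x_j$ is a multiple of $B^h\wedge e_S$ with $0<h<r$. It determines $S=\{v: v\wedge x_j=0\}$. Working modulo $S$, it then determines the line $\CC B^h$ and the space $R$. Multiplication by $B^{h-1}$ is injective on $\bw^2R$, so $\CC B^h$ and $\CC B$ have the same stabilizer in $\mathfrak{gl}(R)$. This stabilizer is $\mathfrak{sp}(R)\oplus\CC$, which preserves no other line of $\bw^2R$. Hence $[x_j]$ determines the $\tau$-orbit of $x$. If $k<l$, two consecutive components determine the point in that orbit.

(3) By (1), the pairs $(x,\psi_I)$ with $x\in U_I$ and $\psi_I$ tangent at $x$ form a vector bundle, which is irreducible. Over a general $x$ its fibre consists of hyperplanes tangent to $X_I$. Take closures.
\end{proof}

\section{The hyperdeterminant on fermionic Fock space for every $N$}\label{sec:main}

For $w\colon\cP\to\mathbb Q$, let $t^w$ act on $\bw^k\cH$ by $t^{w_k}$. Define the nonzero polynomial $\init_w\HDet_N$ by
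\[
\HDet_N(t^w\psi)=t^\mu\init_w\HDet_N(\psi)+\text{higher powers of }t .
\]
Adding an affine function to $w$ does not change it, since $\tau$ preserves $X$. We call $w$ convex if $w_{k-2}+w_{k+2}\ge2w_k$ for all interior $k$. The breaks are the $k$ for which the inequality is strict.

\begin{theorem}\label{thm:main}
For every $N\ge6$, either parity and every convex $w$, formula \eqref{eq:main} holds. The nonconstant polynomials among $\Delta_{\Gr(N/2,N)}$, $T_k$ and $\Delta_I$ are irreducible and pairwise non-proportional.
\end{theorem}

The second assertion follows from biduality, since the varieties involved are irreducible and distinct. To prove the first, we interpret each exponent as a number of points of contact.

Let $\KK$ be the field of convergent Puiseux series in $t$, with valuation $\val$. Limits are taken as $t\to0^+$. In the next lemma, $Y\subset\PP(V)$ is any smooth variety whose dual is a hypersurface, and $t^w$ is any diagonal one-parameter group. Let $D\subset V$ be an irreducible homogeneous hypersurface, and fix $\xi\in V$ not vanishing identically on $D^\vee$. Let $\psi\in D$ be general. Let $z\in D^\vee$ be the tangent hyperplane to $D$ at $\psi$, so that $\langle\xi,z\rangle\ne0$. A \emph{branch} is a pair $(s,x)\in\KK\times Y(\KK)$ such that
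\[
s\to0\qquad\text{and}\qquad t^w(\psi+s\xi)\text{ is tangent to $Y$ at }x .
\]

\begin{lemma}\label{lem:count}
The multiplicity of $D$ in $\init_w\Delta_Y$ is the number of branches. Every branch satisfies $t^wx\to z$.
\end{lemma}

This is a form of the specialization of conormal varieties \cite{Kleiman,BB}. We include a proof.

\begin{proof}
We may take $w$ integral. The polynomial $G(t,\phi)=t^{-\mu}\Delta_Y(t^w\phi)$ is reduced. For $t\neq0$ it defines $(t^wY)^\vee$, and for $t=0$ it equals $\init_w\Delta_Y$. Near a general point of $D$, use coordinates $\phi=\psi'+s\xi$ with $\psi'\in D$. Then $G(0,\phi)$ is a unit times $s^\delta$, where $\delta$ is the multiplicity.

By Weierstrass preparation, $G$ is a unit times a monic polynomial of degree $\delta$ in $s$. The discriminant of this polynomial is nonzero, so near a general $\psi'=\psi$ it is a unit times a power of $t$. The roots are therefore holomorphic functions $s_i(t^{1/M},\psi')$ for some $M$. They are distinct for $t\ne0$, and $s_i(0,\psi')\equiv0$. Each root gives a smooth point of $(t^wY)^\vee$, whose tangent hyperplane $ds-d_{\psi'}s_i$ tends to $ds$, that is, to $z$. By biduality there is exactly one point of contact $t^wx$, and it is this hyperplane.
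\end{proof}

We will repeatedly use the following consequence of the implicit function theorem.
\begin{quote}
$(*)$ Suppose $w\geq0$, and let $\psi^0,\xi^0$ be the weight zero parts of $\psi,\xi$. If $\psi^0$ is tangent to $Y$ at $x^0$ with nondegenerate Hessian, and $\langle\xi^0,x^0\rangle\ne0$, then exactly one branch has $x\to x^0$.
\end{quote}
Indeed, put $f=\langle t^w(\psi+s\xi),x\rangle$. At $t=0$ and $(s,x)=(0,x^0)$, the Jacobian of $(f,d_xf)$ with respect to $(s,x)$ is block triangular and invertible.

We now take $Y=X$ and begin with the Grassmannians.

\begin{proposition}\label{prop:grass}
Let $k\in\cP$ be interior, with $\Delta_{\Gr(k,N)}\neq1$.
\begin{enumerate}
\item If $w$ is convex and $k\ne N/2$, then $\Delta_{\Gr(k,N)}$ does not divide $\init_w\HDet_N$.
\item If $k=N/2$ and $w_j>w_k$ for all $j\neq k$, then $\Delta_{\Gr(k,N)}$ has exponent exactly one in $\init_w\HDet_N$. Here $w$ need not be convex.
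\end{enumerate}
\end{proposition}

\begin{proof}
Take $D=\Gr(k,N)^\vee$ and normalize $w_k=0$. Write $z=e_S$ and $\cH=S\oplus Q$. Since $t^wx\to e_S$, every branch lies in the chart
\begin{equation}\label{eq:chart}
x=\exp(y+u+v)e_S,\qquad y\in S^*\otimes Q,\quad u\in\bw^2S^*,\quad v\in\bw^2Q .
\end{equation}
For $i\ge0$ we have
\[
x_{k+2i}=\exp(y)\sum_{h\ge0}\frac{(uv)^h\,v^i}{h!\,(h+i)!}\,e_S ,
\]
and $x_{k-2i}$ is obtained by exchanging $u$ and $v$. So the condition $t^wx\to e_S$ gives
\begin{equation}\label{eq:small}
y\to0,\qquad |u||v|\to0,\qquad t^{w_{k+2i}}v^i\to0,\qquad t^{w_{k-2i}}u^i\to0\qquad(i\ge1),
\end{equation}
where the powers are exterior powers. It follows that $x_{k+2i}=O(|v^i|)$, that $x_{k-2i}=O(|u^i|)$, and that $x_{k+2}=ve_S+o(|v|)$.

Put $a=\binom k2$ and $b=\binom{N-k}2$. Define an $a\times b$ matrix $A$ and vectors $g_-,g_+$ by
\[
u^{\mathsf T}Av=\langle\psi_k,uve_S\rangle,\qquad u^{\mathsf T}g_-=\langle\psi_{k-2},ue_S\rangle,\qquad v^{\mathsf T}g_+=\langle\psi_{k+2},ve_S\rangle .
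\]
Their entries are independent coordinates on the space of states tangent to $\Gr(k,N)$ at $e_S$. As $\psi$ is general, the matrices $A$, $(A\,|\,g_-)$ and $(A^{\mathsf T}|\,g_+)$ have maximal rank.

Tangency gives $\langle\psi+s\xi,t^w\eta x\rangle=0$ for all $\eta\in\bw^2S^*$. For $i\ge2$, the component $x_{k+2i}$ contributes $O(|t^{w_{k+2i-2}}v^{i-1}|\,|v|)=o(|v|)$. Collecting the other components, we get
\begin{equation}\label{eq:key}
Av+t^{w_{k-2}}g_-=o(|v|)+o(t^{w_{k-2}})+\sum_{i\ge1}O\bigl(|t^{w_{k-2i-2}}u^i|\bigr).
\end{equation}
There is a symmetric equation for $A^{\mathsf T}u+t^{w_{k+2}}g_+$.

(1) Convexity gives $w_{k-2i-2}\ge w_{k-2i}+w_{k-2}$. By \eqref{eq:small}, the sum in \eqref{eq:key} is then $o(t^{w_{k-2}})$. Divide \eqref{eq:key} by the norm of the nonzero vector $(v,t^{w_{k-2}})$ and let $t\to0$. This gives a nonzero vector in the kernel of the $a\times(b+1)$ matrix $(A\,|\,g_-)$, so $a\le b$. By symmetry $b\le a$. Thus a branch can exist only if $k=N/2$.

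(2) Now $A$ is invertible. If $v$ does not tend to $0$, then $u\to0$ by \eqref{eq:small}. All weights in \eqref{eq:key} are positive, so $Av=o(|v|)$, which is absurd. Hence $v\to0$, and likewise $u\to0$. So every branch has $x\to e_S$. The quadratic part of $\langle\psi_k,x\rangle$ at $e_S$ is $\frac12\langle\psi_k,y^2e_S\rangle+u^{\mathsf T}Av$. The first term is nondegenerate in $y$ by the Hessian criterion for $\Gr(k,N)$. By $(*)$ there is exactly one branch.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $x\in X(\KK)$ put $\nu_j=\val x_j$. For any rational affine function $\ell$, the limit of $t^{-\ell}x$ is a pure spinor. Its support is the set where $\nu-\ell$ is minimal, so this set is an interval. It follows that \emph{$\nu$ is convex}.

\emph{Step 1: the possible factors.} Let $D$ be a component of the zero set of $\init_w\HDet_N$. Take a branch $(s,x)$, and scale $x$ so that $\min(w+\nu)=0$. Extend $w$ piecewise linearly to $\mathbb R$ without new breaks. Extend $\nu$ piecewise linearly, with value $+\infty$ outside the convex hull of $\supp x$. Since $\nu$ is convex and $-w$ is concave, there is a rational affine $\ell$ with $\nu\ge\ell\ge-w$. Replace $w$ by $w+\ell$ and $x$ by $t^{-\ell}x$.

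Now $w\ge0$ on $\mathbb R$, so its zero set $I$ in $\cP$ is a cell or a single break. Moreover $x$ tends to a pure spinor $x^0$ with $[x^0_I]=z$, and $\psi_I$ is tangent to $X$ at $x^0$.

If $x^0\in U_I$, then $\psi\in X_I^\vee$ by Lemma~\ref{lem:proj}(3). Otherwise $z\in\Gr(k,N)$ for a break $k$. In that case $\langle\psi_k,\eta x^0_k\rangle=\langle\psi_I,\eta x^0\rangle=0$ for all $\eta\in\mathfrak{gl}(\cH)$, so $\psi\in\Gr(k,N)^\vee$. Since $\psi$ is general, $D$ is the dual of $X_I$ for a cell $I$, or of $X_k$ or $\Gr(k,N)$ for a break $k$. It remains to find the multiplicity of each of these duals when it is a hypersurface.

\emph{Step 2: Grassmannians.} After adding an affine function, $w$ has a strict minimum at any chosen break. Proposition~\ref{prop:grass} then gives exactly the factor $\Delta_{\Gr(N/2,N)}^\varepsilon$.

\emph{Step 3: cells.} Let $D=X_I^\vee$ for a cell $I$. Normalize $w$ to be zero on $I$, hence positive elsewhere. The general point $z\in X_I$ has a nonzero component for each element of $I$. So we can scale any branch to have $\nu=0$ on $I$, and then $\nu\ge0$ by convexity. Thus $x$ tends to a preimage $x^0$ of $z$, which lies in $U_I$ because its support contains $I$. By Lemma~\ref{lem:proj} this preimage is unique, and $\pi_I\colon X\dashrightarrow X_I$ is a local isomorphism there. The Hessian of $\psi_I$ at $x^0$ is therefore nondegenerate. By $(*)$ there is one branch.

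\emph{Step 4: breaks.} Let $D=X_k^\vee$ for a break $k$. Normalize $w_k=0$ and $w_{k-2}=w_{k+2}=c>0$, so that $w_{k+2i}\ge|i|c$. The preimage of $z$ is one free $\tau$-orbit in $X^\circ$, by Lemma~\ref{lem:proj} and because $z$ is not decomposable. Choose a slice $y\mapsto x(y)$ transverse to this orbit at $y=0$. Then $y$ gives local coordinates on $X_k$ at $z$.

Consider a branch. A supporting line of $\nu$ at $k$ gives a $\tau$-translate of $x$ that tends to a preimage of $z$. Hence $x=\tau_\lambda x(y)$ for unique $\lambda\in\KK^*$ and $y\to0$. The condition $t^wx\to z$ forces $t^c\lambda^{\pm1}\to0$. The tangency equations are $f=\partial_yf=\lambda\partial_\lambda f=0$, where
\[
f=\sum_i t^{w_{k+2i}}\lambda^i f_i(s,y),\qquad f_i=\langle\psi+s\xi,\,x(y)_{k+2i}\rangle .
\]
The numbers $f_{\pm1}(0,0)$ are nonzero, because $\psi_{k\pm2}$ are general. For $i\ge2$ we have $t^{w_{k\pm2i}}\lambda^{\pm i}=o(t^c\lambda^{\pm1})$. So the last equation reads
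\[
\lambda\bigl(f_1(0,0)+o(1)\bigr)=\lambda^{-1}\bigl(f_{-1}(0,0)+o(1)\bigr),
\]
and $\lambda$ tends to one of the two square roots of $f_{-1}(0,0)/f_1(0,0)$.

At $t=0$, the system $f=\partial_yf=t^{-c}\lambda\partial_\lambda f=0$ becomes
\[
f_0=\partial_yf_0=\lambda f_1-\lambda^{-1}f_{-1}=0 .
\]
At $s=y=0$ and either square root, its Jacobian in $(s,y,\lambda)$ is block triangular. It is invertible by the Hessian criterion for $X_k$. So there are exactly two branches.
\end{proof}

\section{A determinantal and combinatorial interpretation}\label{sec:factors}

In this section $N\geq8$. For a four-form $q$, let $\Cat(q)$ be the symmetric $d\times d$ matrix of the bilinear form $(C,C')\mapsto\langle q,C\wedge C'\rangle$ on $\bw^2\CC^N$. Its entries are the coordinates $q_{ijkl}$.

\begin{lemma}\label{lem:cat}
In even parity, $T_4=\det\Cat(\psi_4)$. Moreover, every two-form $B$ of rank at least $\max(8,N-2)$ spans the kernel of $\Cat(q)$ for some $q$.
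\end{lemma}

\begin{proof}
We count the linear conditions on $q$ imposed by $B\in\ker\Cat(q)$, and the parameters on which $[B]$ depends:
\[
\begin{array}{c|c|c}
\operatorname{rank}B&\text{conditions}&\text{parameters}\\\hline
2&\binom{N-2}2&2(N-2)\\
4&1+4(N-4)+\binom{N-4}2&4(N-4)+5\\
\ge6&d&d-1
\end{array}
\]
The first two rows give sets of codimension at least two. The third gives an irreducible variety of pairs $([B],q)$, of dimension $\binom N4-1$, whose image is dense in $X_4^\vee$. Every component of $\{\det\Cat=0\}$ has codimension at most one. Hence this set equals $X_4^\vee$ and is a hypersurface, and the projection from the variety of pairs is generically finite.

For a general pair the kernel is therefore $\CC B$, with $B$ of maximal rank. At such a $q$, the derivative of $\det\Cat$ is a nonzero multiple of $\langle\,\cdot\,,B^2\rangle$. So the determinant is reduced and equals $T_4$.

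Two-forms of equal rank are conjugate, so it remains to give one example of rank $N-2$ for $N=2n\ge10$. Put $\omega_i=e_{2i-1}\wedge e_{2i}$ and $q=\sum_{i<j}c_{ij}\omega_i\wedge\omega_j$. If all $c_{ij}\ne0$, the kernel of $\Cat(q)$ lies in the span of the $\omega_i$. There it is the kernel of the symmetric matrix $(c_{ij})$ with zero diagonal. For $i<j<n$ take $c_{ij}=1$, except $c_{12}=2(n-3)/(n-4)$. The kernel of this block of size $n-1$ is spanned by $(n-4,n-4,-2,\dots,-2)$. Take for the last column a general vector orthogonal to this one. The kernel is then spanned by $(n-4,n-4,-2,\dots,-2,0)$, as required.
\end{proof}

\begin{proposition}\label{prop:nontrivial}
One has $\Delta_I=1$ if and only if $I\subset[0,3]$ or $I\subset[N-3,N]$. In particular, $T_k\ne1$ exactly when $4\le k\le N-4$. In even parity,
\begin{equation}\label{eq:M}
\Delta_{[0,4]}=\det M(\psi),\qquad M(\psi)=\begin{pmatrix}2\psi_0&\psi_2^{\mathsf T}\\ \psi_2&\Cat(\psi_4)\end{pmatrix},
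\end{equation}
and $\Delta_{[2,4]}$ is obtained by setting $\psi_0=0$.
\end{proposition}

\begin{proof}
The varieties $X_2$ and $X_{[0,2]}$ are linear of positive dimension. The varieties $X_3$ and $X_{[1,3]}$ are covered by linear spaces of codimension $N-1$, obtained by fixing $S$ in \eqref{eq:normal}. These spaces have more than half the dimension of the variety, so the Hessians are degenerate. Using $\kappa$, this proves the ``if'' part.

Suppose now that $I$ contains some $k$ with $4\le k\le N-4$. Take $x\in X^\circ$ as in \eqref{eq:normal}. Then $B$ has rank at least $\max(8,N-2)$. If $\psi$ is tangent at $x$, its Hessian is $\Cat(q)$, where
\[
q(\omega)=\langle\psi,\exp(B)\omega e_S\rangle,\qquad\omega\in\bw^4W .
\]
Let $\Pi_j\subset\bw^jW$ be the degree $j$ part of $\bw S^*\otimes(\bw R)_{\rm prim}\otimes\bw Q$. Then $\cF^\pm$ is the direct sum of the spaces $B^h\Pi_je_S$ with $j$ even, and $\bw^4W=\Pi_4\oplus B\wedge\bw^2W$. For a nonzero multihomogeneous $\omega\in\Pi_j$, the Lefschetz string $(B^h\omega e_S)_h$ passes through every particle number in $[\min\cP+j,\max\cP-j]$. For $j=4$ this range contains $k$.

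We can therefore choose $\psi\in\bw^k\cH$ that vanishes on the strings with $j\ne4$ and gives any prescribed $q$ on $\Pi_4$. Such a $\psi$ is tangent at $x$, and every $q$ vanishing on $B\wedge\bw^2W$ arises in this way. By Lemma~\ref{lem:cat} we can arrange that the Hessian has kernel $\CC B$. This is the $\tau$-direction, so $T_k\ne1$.

If $I$ is larger than $\{k\}$, it contains $k'=k\pm2$. The strings with $j=2$ pass through both $k$ and $k'$. Take $\psi'$ in these two sectors, vanishing on all other strings. For $\omega$ in a multihomogeneous basis of $\Pi_2$, put $c_h=\langle\psi',B^h\omega e_S\rangle/h!$. Two consecutive values $c_h,c_{h+1}$ are free, and the others vanish. Tangency means $c_h+c_{h+1}=0$, and then
\[
q'(B\omega)=hc_h+(h+1)c_{h+1}=c_{h+1}
\]
is arbitrary. On $\CC B\oplus\Pi_2$, the Hessian of $\psi+\delta\psi'$ is thus
\[
\begin{pmatrix}0&\delta g^{\mathsf T}\\ \delta g&H_0+O(\delta)\end{pmatrix},
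\]
with $H_0$ invertible and $g$ arbitrary. It is invertible for general $g$ and small $\delta\neq0$. Hence $\Delta_I\ne1$.

The only case left is $N=8$, odd parity, $I\supset\{3,5\}$. Apply Theorem~\ref{thm:main} to a weight having $I$ as a cell. All other factors equal $1$, so $\Delta_I\neq1$.

Finally, suppose $\psi_{[0,4]}$ is tangent to $X$ at $\exp(B)$. Then $(1,B)$ lies in the kernel of $M(\psi)$. So it suffices to show that
\[
\det M=2\psi_0T_4-\psi_2^{\mathsf T}\operatorname{adj}(\Cat\psi_4)\,\psi_2
\]
and its second term are irreducible. A common factor of the entries of the adjugate would divide $T_4$. There is none, since $\Cat$ has corank one at a general zero of $T_4$. The second term is thus a primitive quadratic form in $\psi_2$ of rank $d\ge3$, hence irreducible. Then $\det M$ is linear in $\psi_0$ with coprime coefficients, so it is irreducible too.
\end{proof}

For $N=8$, even parity and $w_k=|k-4|$, we obtain an identity in all $128$ coordinates:
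\begin{equation}\label{eq:N8}
\init_w\HDet_8=\Delta_{\Gr(4,8)}(\psi_4)\ \bigl(\det\Cat\psi_4\bigr)^2\ \det M(\psi)\ \det M(\kappa\psi).
\end{equation}
The degrees add up to $126+2\cdot28+29+29=240$, as they must. Figure~\ref{fig} shows how the factors are read from the graph of $w$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=2,yscale=0.7]
\draw[thick] (-2,2)--(0,0)--(2,2);
\foreach \x/\y/\k in {-2/2/0,-1/1/2,0/0/4,1/1/6,2/2/8}
 {\node at (\x,\y) {$\bullet$}; \node[above=3pt] at (\x,\y) {$\psi_{\k}$};}
\node at (-1.5,0.5) {$\Delta_{[0,4]}$};
\node at (1.5,0.5) {$\Delta_{[4,8]}$};
\node at (0,-0.7) {$T_4^2\,\Delta_{\Gr(4,8)}$};
\end{tikzpicture}
\caption{Each edge gives one factor and each break gives a square. The break at half filling also gives the Grassmannian discriminant.}\label{fig}
\end{figure}

Setting $\psi_2=\psi_6=0$ in \eqref{eq:N8} gives $\psi_0\psi_8\,\Delta_{\Gr(4,8)}\,(\det\Cat\psi_4)^4$. This recovers \eqref{eq:HO} without using $E_8$, and identifies the invariant $T$ of \cite{HO} with $\det\Cat$. Two of its four copies come from the break, and the other two are specializations of the factors of degree $29$.

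\section{Projections to fermions, qubits and bosons}\label{sec:qubits}

The first nonzero Taylor coefficient of $\HDet_N$ along the $k$-particle sector is $\init_w\HDet_N$ for the weight with $w_k=0$ and $w_j=1$ for $j\ne k$. This weight is not convex in general, and it reaches the Grassmannians away from half filling.

\begin{theorem}\label{thm:fermions}
For this weight and $k$ interior, $\Delta_{\Gr(k,N)}$ divides $\init_w\HDet_N$ whenever $N\ge9$. If $N=2k\geq6$, its exponent is exactly one.
\end{theorem}

\begin{proof}
The second assertion is Proposition~\ref{prop:grass}(2). For the first we may assume $\Delta_{\Gr(k,N)}\ne1$ and, using $\kappa$, that $k<N/2$. Keep the notation of that proposition.

Choose $\phi\in\bw^{k+4}\cH$ such that the form $C(v,v')=\langle\phi,vv'e_S\rangle$ on $\bw^2Q$ has rank at least $b-a$. If $\dim Q\ge6$, a general $\phi$ gives full rank, by the Hessian criterion for the spinor variety on $\dim Q$ modes. Otherwise $(k,N)=(4,9)$, and a general $\phi$ gives rank $6\geq b-a=4$. Take $\psi_k$ general among the hyperplanes tangent to $\Gr(k,N)$ at $e_S$. Then $A$ is surjective and $C$ is nondegenerate on $\ker A$.

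In the chart \eqref{eq:chart} put $f=\langle t^w\psi,x\rangle+s$. Consider the system
\[
f=\partial_yf=\partial_uf=t^{-1}\partial_vf=0 .
\]
After the substitution $u=tu'$ it is polynomial in $t$. For $t=0$ and $\psi=\psi_k+\phi$, the origin is a solution. The Jacobian in $(s,y,u',v)$ is block triangular there. Its diagonal blocks are $1$, the Hessian of $\psi_k$ on $\Gr(k,N)$, and $\left(\begin{smallmatrix}0&A\\A^{\mathsf T}&C\end{smallmatrix}\right)$, all of which are invertible.

So the solution persists for all nearby $(t,\psi)$. Taking $S$ and $Q$ to be coordinate subspaces, we get $\HDet_N(t^w(\psi+s(t,\psi)e_S))=0$. Hence $\init_w\HDet_N$ vanishes at the points $\psi+s(0,\psi)e_S$. By the first two equations at $t=0$, these points lie in $\Gr(k,N)^\vee$. They fill a piece of hypersurface, and the claim follows.
\end{proof}

Now let $\cH=\CC^n\otimes\CC^2$, with basis $e_i,e_{\bar\imath}$ for the two spin states at location $i$. Give each basis vector of $\bw^n\cH$ the weight $w$ equal to its number of doubly occupied locations. The weight zero subspace is the $n$-qubit space $(\CC^2)^{\otimes n}$.

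\begin{theorem}\label{thm:qubits}
For every $n\ge2$, the $n$-qubit hyperdeterminant has exponent exactly one in $\init_w\Delta_{\Gr(n,2n)}$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:count} with $Y=\Gr(n,2n)$ and $D$ the dual of the Segre variety $(\PP^1)^n$. Using $\GL_2^{\,n}$, assume $z=e_1\wedge\dots\wedge e_n$. Every branch has the form
\[
x=\bigwedge_i\Bigl(e_i+\sum_jy_{ij}e_{\bar\jmath}\Bigr).
\]
The coordinates of $t^wx$, other than the coefficient $1$ of $z$, are $\pm t^{|J\setminus J'|}\det y_{J,J'}$. They all tend to zero. In particular $y_{ii}\to0$.

Form a directed graph on $\{0,1,\dots,n\}$. For each $y_{ij}\neq0$ it has an edge $i\to j$ of length $\val y_{ij}$. For each $i\geq1$ it has edges $0\to i$ and $i\to0$ of length $\frac12$. A monomial of $\det y_{J,J'}$ is a disjoint union of cycles and of $|J\setminus J'|$ paths. Close each path through $0$. The valuation of the monomial times $t^{|J\setminus J'|}$ is then the total length of the resulting cycles.

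\emph{Every cycle has positive length.} Suppose the least mean edge length of a cycle is $\theta\le0$. Subtract $\theta$ from all lengths, so that no cycle is negative. Then add to each edge $i\to j$ the distance from $0$ to $i$ minus the distance from $0$ to $j$. This leaves the lengths of cycles unchanged and makes all edges nonnegative.

Among the cycles made of zero edges, take one with the fewest vertices, and call its vertex set $V$. It has no zero chord, so it is the only permutation of $V$ made of zero edges. For the original lengths, it is therefore the only permutation of $V$ of total length at most $|V|\theta$. If $0\notin V$, then $\val\det y_{V,V}=|V|\theta\le0$. If $0\in V$, the cycle is $0\to i\to\dots\to j\to0$. Here $i\ne j$, since $0\to i\to0$ has length $1$. Then $\val(t\det y_{J,J'})=|V|\theta\le0$ for $J=V\setminus\{0,j\}$ and $J'=V\setminus\{0,i\}$. Both cases contradict $t^wx\to z$.

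\emph{Every $y_{ij}$ tends to zero.} Let $i\ne j$ and $y_{ij}\ne0$, and put $f=\langle t^w(\psi+s\xi),x\rangle$. Each term of $\partial f/\partial y_{ji}$ corresponds to a path from $i$ to $j$ together with some cycles. One term is $y_{ij}$ times a coefficient that tends to $\pm c_{ij}$, where $c_{ij}$ is the coordinate of $\psi$ with spins $i$ and $j$ flipped. Since $\psi$ is general, $c_{ij}\neq0$. The derivative vanishes, so some other term has valuation at most $\val y_{ij}$. As cycles are positive, there is a path from $i$ to $j$ with at least two edges and length at most $\val y_{ij}$.

Shortest walks from $i$ to $j$ are simple paths. Take one with the most edges. By the previous paragraph it has no edge between two nonzero vertices, so it is $i\to0\to j$. Hence $\val y_{ij}\ge1$.

Thus every branch has $x\to z$. The quadratic part of $\langle\psi^0,x\rangle$ at $z$ is
\[
\sum_{i<j}c_{ij}(y_{ii}y_{jj}-y_{ij}y_{ji}).
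\]
In the diagonal variables this is the Hessian on the Segre variety, which is nondegenerate. In the other variables it is nondegenerate because $c_{ij}\ne0$. By $(*)$ there is exactly one branch.
\end{proof}

\begin{remark}
The last step of the descent is due to Oeding \cite[Theorem 1.1]{Oeding}. On symmetric tensors, the $n$-qubit hyperdeterminant contains the discriminant of the binary form of degree $n$ with exponent one. So for every $n\ge3$, each of the three steps
\[
\text{Fock space on $2n$ modes}\ \to\ n\text{ fermions}\ \to\ n\text{ qubits}\ \to\ n\text{ bosonic qubits}
\]
produces the next discriminant exactly once.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

The projection formula of \cite{HO} is a specialization of a factorization that holds for all $N\ge6$ and needs neither $E_8$ nor a Cartan subspace. Half filling is singled out by the equality $\binom k2=\binom{N-k}2$, which says that a Slater determinant can lose a pair of particles in as many ways as it can gain one.

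Our formulas describe leading terms. We do not obtain a closed expression for the whole of $\HDet_N$ when $N\geq9$, and the Appendix shows how quickly its degree grows. It also remains to factor the leading terms completely for non-convex weights, and to identify the other factors in Theorem~\ref{thm:qubits}.

\section*{Appendix: The degree of the hyperdeterminant for large $N$}

Exact formulas for the degree of the dual of a homogeneous variety are given in \cite{DW,FNR}. For spinor varieties we obtain the following asymptotic value. Recall the classical formula $\deg X=d!\prod_{i=1}^{N-1}\frac{(i-1)!}{(2i-1)!}$.

\begin{theoremA}
As $N\to\infty$, $\ \deg\HDet_N=\bigl(1+O(1/N)\bigr)\,d\,e^{-2N}\deg X$.
\end{theoremA}

\begin{proof}
Below, $C$ denotes absolute constants. Let $h$ be the hyperplane class. For a class $f$ of degree $K\le d$, put $E[f]=\int_Xfh^{d-K}/\deg X$. The Katz--Kleiman formula \cite[Ch.~2]{GKZ} reads
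\[
\frac{\deg\HDet_N}{\deg X}=\sum_{i=0}^d(d+1-i)\,E[c_i(\Omega_X)] .
\]
Let $x_1,\dots,x_N$ be the Chern roots of the dual tautological bundle, and put $q_k=\frac12\sum x_i^k$ for $k\ge1$. Then $q_1=h$, and $q_k=0$ for even $k$. The Chern roots of the tangent bundle are the $x_i+x_j$ with $i<j$. Their power sums are
\[
S_k=(2N-2^k)q_k\quad(k\text{ odd}),\qquad S_k=2\sum_{l\text{ odd}}\binom kl q_lq_{k-l}\quad(k\text{ even}).
\]
So $c(\Omega_X)=\exp(-\sum S_k/k)$ is the product of the two series
\[
\sum_aA_ah^a=e^{-(2N-2)h-2h^2}\qquad\text{and}\qquad\sum_K\Theta_K=\exp\Bigl(-\sum_{k\ge3}S_k/k\Bigr).
\]
Here $\Theta_K$ has degree $K$, with $\Theta_0=1$ and $\Theta_1=\Theta_2=0$. Therefore
\begin{equation}\tag{A.1}\label{eq:A1}
\frac{\deg\HDet_N}{\deg X}=\sum_{K=0}^dE[\Theta_K]\sum_{a=0}^{d-K}(d+1-K-a)A_a .
\end{equation}

Let $\mu$ range over the partitions of $K$ into odd parts, with $\ell(\mu)$ the number of parts. Suppose that $|E[q_\mu]|\le M\theta^{K-\ell(\mu)}$ for all of them. Replace the coefficients of $-\sum_{k\geq3}S_k/k$ by their absolute values, and substitute $q_k=\eta^k/\theta$. For $0<\eta\le\frac14$ this gives
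\begin{equation}\tag{A.2}\label{eq:A2}
|E[\Theta_K]|\le M(\theta/\eta)^K\exp\bigl(C(N\eta^3/\theta+\eta^4/\theta^2)\bigr).
\end{equation}

We need two bounds on $E[q_\mu]$. By \cite{Pragacz}, the map $p_k\mapsto q_k$ sends the Schur function $P_\lambda$ to the Schubert class indexed by $\lambda$, or to zero if $\lambda_1\geq N$. Write $p_\nu=\sum_\lambda X^\lambda_\nu P_\lambda$ and $\rho=(N-1,\dots,1)$. Then $E[q_\mu]=X^\rho_\nu/X^\rho_{1^d}$, where $\nu=\mu\cup1^{d-K}$.

The first bound follows the method of \cite{FS}. The spin Stanley formula \cite{MS}, applied to $\rho$, whose double is the $(N-1)\times N$ rectangle, states that
\[
\frac{d!}{(d-K)!}\,E[q_\mu]=\sum_{\sigma_1\sigma_2=\pi}2^{-o(\sigma_1,\sigma_2)}\operatorname{sgn}(\sigma_1)\,N^{c(\sigma_1)}(N-1)^{c(\sigma_2)}.
\]
Here $\pi\in\mathfrak S_K$ has cycle type $\mu$, the function $c$ counts cycles, and $o$ counts the orbits of $\langle\sigma_1,\sigma_2\rangle$. Put $i=K-c(\sigma_1)$ and $j=K-c(\sigma_2)$, so that $i+j\ge K-\ell(\mu)$. At most $K^{2i}/i!\le e^KK^i$ permutations have $K-i$ cycles. So at most $e^KK^{(i+j)/2}$ terms have given $(i,j)$. Since $d!/(d-K)!\ge(N^2/4e)^K$ and $K\le N^2$, we get
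\[
|E[q_\mu]|\le C^K(\sqrt K/N)^{K-\ell(\mu)} .
\]
Taking $\eta=\frac14\min(1,\sqrt K\,N^{-2/3})$ in \eqref{eq:A2} yields
\begin{equation}\tag{A.3}\label{eq:A3}
|E[\Theta_K]|\le\bigl(C\max(\sqrt K/N,\ N^{-1/3})\bigr)^K .
\end{equation}

The second bound comes from the orthogonality relation $\sum_\lambda2^{-\ell(\lambda)}(X^\lambda_\nu)^2=2^{-\ell(\nu)}z_\nu$, where $z_\nu$ is the order of the centralizer of a permutation of type $\nu$ \cite[III.8]{Macdonald}. We have $z_\nu\le d^{\ell(\nu)}$ and $X^\rho_{1^d}=\deg X\ge d!/(2N)^d$. Hence $|E[q_\mu]|\le C^dN^{-(K-\ell(\mu))}$. Taking $\eta=\frac14$ in \eqref{eq:A2} yields
\begin{equation}\tag{A.4}\label{eq:A4}
|E[\Theta_K]|\le C^dN^{-K}.
\end{equation}

Fix a small $\delta>0$. Use \eqref{eq:A3} for $K\le\delta d$ and \eqref{eq:A4} for $K>\delta d$. For large $N$ they give $|E[\Theta_K]|\le2^{-K}$ for all $K$. Since $\sum|A_a|\le e^{2N}$, the terms of \eqref{eq:A1} with $K>N^{4/3}$ add up to $O(e^{-3N})$.

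Now let $K\le N^{4/3}$. We have $\sum A_a=e^{-2N}$, $\sum aA_a=-(2N+2)e^{-2N}$ and $|A_a|\le2^{-a}e^{4N+4}$. So the inner sum in \eqref{eq:A1} equals
\[
(d+2N+3-K)e^{-2N}+O(e^{-3N}).
\]
Finally, \eqref{eq:A3} gives $\sum_{3\le K\le N^{4/3}}|E[\Theta_K]|=O(1/N)$. The term $K=0$ therefore gives the stated value.
\end{proof}

\end{document}
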